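\documentclass[oneside,article]{memoir}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\counterwithout{section}{chapter}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}[1]{\lVert #1 \rVert}

\title{Cubical nerves of topological graphs\\ and a sharp reconstruction theorem}
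\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carranza and Kapulkin proved that the cubical nerves $\N_1G\to\N_2G\to\cdots$ of a graph are weakly equivalent and compute its A-groups. We extend their theorem to graphs whose vertices carry a topology, and we extend the sequence by an initial term, the space of vertices itself. For the graph joining points at distance at most $\eps$ in a set of reach $\tau$, the new map is $n$-connected whenever $n\eps^2<4\tau^2$. There is a parallel bound for spaces of curvature at most $\kappa$, and both bounds are best possible.

Thus discrete homotopy and homology at one fixed scale $\eps$ agree with their classical counterparts in a range of degrees of order $\eps^{-2}$, and in every degree under nonpositive curvature.
\end{abstract}

\tableofcontents*

\section*{Introduction}

Discrete homotopy theory \cite{BKLW,BBLL} assigns to a pointed graph groups $A_n(G,v)$, whose elements are homotopy classes of maps from an $n$-dimensional grid to $G$. Metric spaces are an important source of examples. For a metric space $X$ and $\eps>0$, let $X_\eps$ be the graph with vertex set $X$ in which points at distance at most $\eps$ are adjacent. Its invariants are the discrete homotopy and homology groups of $X$ at scale $\eps$ \cite{BCW}, which have been proposed as a tool in data analysis \cite{KK}.

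The basic structural result of the subject is due to Carranza and Kapulkin \cite{CK24}. Let $\N_mG$ be the cubical set whose $k$-cubes are the maps to $G$ from the $k$-dimensional grid of side $m$. They show that the maps
\[ \N_1G\longrightarrow \N_2G\longrightarrow \N_3G\longrightarrow\cdots \]
are weak equivalences and that the colimit is a Kan complex. From this they deduce the isomorphism $A_n(G,v)\cong\pi_n(|\N_1G|,v)$ conjectured in \cite{BBLL}. The space $|\N_1G|$ is very large. Already for $G=X_\eps$ with $X$ a sphere, it has uncountably many cells in each dimension, and the theorem leaves its homotopy type undetermined.

We replace it by a smaller model. Call $G$ a \emph{topological graph} if its vertex set has a topology in which every vertex has a neighborhood that is a clique. The graphs $X_\eps$ are examples, and so is any graph with the discrete topology. The $k$-cubes of $G$ now form a space, and we obtain cubical spaces
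\[ \bN_0G\longrightarrow\bN_1G\longrightarrow \bN_2G\longrightarrow\cdots, \]
where $\bN_0G$ is just the space of vertices. We write $\re{-}$ for the realization of a cubical space. A map is \emph{$n$-connected} if it is bijective on $\pi_k$ for $k<n$ and surjective on $\pi_n$, at all basepoints.

\begin{theorem*}[cf.~Theorem~\ref{thm:main}]\leavevmode
\begin{enumerate}
\item For every topological graph $G$ and $m\ge1$, the map $\re{\bN_mG}\to\re{\bN_{m+1}G}$ is a weak equivalence, and $A_k(G,v)\cong\pi_k(\re{\bN_1G},v)$ for all $k$.
\item For $G=X_\eps$, the remaining map $X\simeq\re{\bN_0G}\to\re{\bN_1G}$ is $n$-connected if either
\begin{enumerate}
\item $X\subseteq\R^N$ has reach at least $\tau$, and $n\eps^2<4\tau^2$; or
\item $X$ is $\CAT(\kappa)$ at some scale larger than $2\eps$, where $\kappa\ge0$ and $\sqrt\kappa\,\eps<\pi/2$, and $n\sin^2(\sqrt\kappa\,\eps/2)<1$.
\end{enumerate}
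\item Whenever the inequality involving $n$ in (a) or (b) fails, a round sphere of dimension $n-1$ is a counterexample.
\end{enumerate}
\end{theorem*}

For the discrete topology, part (1) is the comparison of \cite{CK24}, and the general case is a short deduction from it. Its role is to make the cubes of a graph available for continuous deformation. Parts (2) and (3) then determine exactly the range in which a curvature bound allows $|\N_1X_\eps|$ to be replaced by $X$ itself. For instance, for the unit sphere with its Euclidean metric,
\[ A_k(S^d_\eps)\cong\pi_k(S^d)\qquad\text{whenever}\qquad \eps<\frac{2}{\sqrt{k+1}}, \]
while $A_d(S^d_\eps)=0$ at $\eps=2/\sqrt{d+1}$.

The theorem of \cite{CK24} has been extended to directed graphs \cite{EIXYZ}, to quasisymmetric cubical sets \cite{KT}, and to pairs of graphs \cite{Wil}. In these extensions the model remains a cubical set. The results of \cite{BGJW,CK26,Wil} that compute its homotopy type by gluing use the fact that a $k$-cube has diameter at most $k$, so their range is linear in the inverse of the mesh. For example, Carranza and Kapulkin \cite{CK26} recover the $n$-type of a space from a graph obtained by subdividing cubes $m\ge n+2$ times. The range in part (2) is quadratic in the inverse of the mesh. Some restriction on the degree is needed even for a fixed compact space, since Ivanov and Xu \cite{IX} proved that $S^2\vee S^2$ is not a homotopy retract of the nerve of any graph.

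To prove part (2), we move each vertex of a $k$-cube a fraction $s$ of the way towards its neighbor in direction $i$. This shortens the edges in direction $i$ by the factor $1-2s$. Curvature lengthens all edges by a factor of at most $1+s\eps^2/2\tau^2$, to first order in $s$. After one such step in each of the $k$ directions, the longest edge has become shorter provided that $k\eps^2<4\tau^2$. The space of $k$-cubes therefore retracts onto the constant cubes, with no increase of scale. At equality, the cube inscribed in $S^{k-1}$ cannot be shrunk, and it kills the fundamental class.

Several ingredients have precedents elsewhere. The averaging step is a geodesic form of corner cutting \cite{Cha,DS}, and may be seen as a discrete harmonic map flow \cite{ES}. The exponent $2$ is the one suggested by Enflo's inequality for cubes in Hilbert space \cite{Enf}. For Vietoris--Rips complexes, the idea of letting the simplices vary continuously appears in \cite{AAF,Gil}, and the model for part (2) is Hausmann's theorem \cite{Hau}. We also obtain an analogue of Latschev's theorem \cite{Lat}, which applies to finite graphs.

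\begin{theorem*}[cf.~Theorem~\ref{thm:sample}]
Under the hypotheses of part (2), every sufficiently dense subset $S\subseteq X$ satisfies $A_k(S_\eps,v)\cong\pi_k(X,v)$ for $k<n$. In case (a) with $n\eps^2\le\tau^2$, it suffices that $S$ be $\eps/(15n)$-dense.
\end{theorem*}

Part (1) is useful at large scales as well. For semialgebraic $X$, it shows that the discrete homology groups of $X_\eps$ are finitely generated for every $\eps$, and that each A-group changes at only finitely many scales (Theorem~\ref{thm:tame}). For an arbitrary graph, it gives a model built from Hom complexes (Corollary~\ref{cor:hom}).

\textbf{Organization of the paper.}
Sections~\ref{sec:graphs} and~\ref{sec:cubical} collect background on graphs, curvature bounds, and cubical spaces. Section~\ref{sec:nerve} introduces topological graphs and their nerves. The main theorem is proved in Section~\ref{sec:main}, and its applications are given in Section~\ref{sec:cons}.

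\section{Discrete homotopy theory}\label{sec:graphs}

\subsection*{Graphs and their nerves}

A \emph{graph} is a set with a reflexive symmetric relation $\sim$, and a \emph{graph map} is a function preserving $\sim$. A \emph{clique} is a set of pairwise adjacent vertices. We write $I_m$ for the path on $0,\dots,m$ and $\otimes$ for the box product, and we put $Q^k=I_1^{\otimes k}$. A \emph{homotopy} of maps $G\to H$ is a graph map $G\otimes I_m\to H$. The group $A_n(G,v)$ consists of the based homotopy classes of graph maps from the grid $\Z^n$ to $G$ that equal $v$ outside a finite set.

Let $\square$ be the category of the posets $[1]^k$ and the maps generated by faces, degeneracies, and both kinds of connections. A \emph{cubical set} is a presheaf on $\square$. A map of cubical sets is a \emph{weak equivalence} if its geometric realization is one. The assignment $[1]^k\mapsto I_m^{\otimes k}$ is a functor on $\square$: faces insert $0$ or $m$, degeneracies delete a coordinate, and connections take the maximum or minimum of two consecutive coordinates. The \emph{$m$-nerve} $\N_mG$ has the graph maps $I_m^{\otimes k}\to G$ as its $k$-cubes. Collapsing an end edge of $I_{m+1}$ induces a map $\N_mG\to\N_{m+1}G$.

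\begin{theorem}[{\cite[Thms.~4.12 and 5.1]{CK24}}]\label{thm:CK}
For every graph $G$ and $m\ge1$, the map $\N_mG\to\N_{m+1}G$ is a weak equivalence. There is a natural isomorphism $A_n(G,v)\cong\pi_n(|\N_1G|,v)$.
\end{theorem}

The \emph{discrete homology} $DH_*(G)$ is the homology of $|\N_1G|$; see \cite[\S5]{CK24}. For $G=X_\eps$ it is the homology at scale $\eps$ of \cite{BCW}.

\begin{lemma}\label{lem:retract}
Let $i\colon G\to H$ and $p\colon H\to G$ be graph maps with $pi=\id$. Suppose that the inclusion of each finite subgraph $F\subseteq H$ is homotopic to $ip|_F$ by a homotopy fixing the vertices that lie in $i(G)$. Then $\N_mi$ is a weak equivalence for all $m\ge1$. The hypothesis holds, in particular, if $ip(x)\sim x$ for all $x\in H$.
\end{lemma}

\begin{proof}
Since $pi=\id$, the map $i$ is injective on components and on A-groups. A representative of a class in $A_n(H,i(v))$ has finite image, so the hypothesis deforms it into $i(G)$ relative to the basepoint. The same applies to a single vertex. Hence $i$ is also surjective on components and on A-groups, and Theorem~\ref{thm:CK} applies.
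\end{proof}

\subsection*{Curvature bounds}

A closed set $X\subseteq\R^N$ has \emph{reach at least $\tau$} if every point $z$ at distance less than $\tau$ from $X$ has a unique nearest point $\xi(z)\in X$. Compact smooth submanifolds, with or without boundary, have positive reach. A round sphere has reach equal to its radius.

\begin{theorem}[{\cite[Thm.~4.8(7),(8)]{Fed}}]\label{thm:federer}
Let $X$ have reach at least $\tau$, and let $z,w$ be at distance at most $h<\tau$ from $X$. Then, for all $b\in X$,
\[ \langle z-\xi(z),\,b-\xi(z)\rangle\le\frac{|z-\xi(z)|\,|b-\xi(z)|^2}{2\tau},
\qquad |\xi(z)-\xi(w)|\le\frac{\tau}{\tau-h}\,|z-w|. \]
\end{theorem}

We follow \cite{BH} for $\CAT(\kappa)$ spaces, and always take $\kappa\ge0$. The model surface $M_\kappa$ is the plane if $\kappa=0$, and the sphere of radius $\kappa^{-1/2}$ otherwise.

\begin{definition}
A metric space is \emph{$\CAT(\kappa)$ at scale $r$} if each closed ball of radius $r$ lies in a subspace that is $\CAT(\kappa)$ for the restricted metric.
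\end{definition}

A $\CAT(\kappa)$ space has this property for all $r$. By the Lebesgue number lemma, a compact locally $\CAT(\kappa)$ space has it for some $r>0$. This includes closed Riemannian manifolds of sectional curvature at most $\kappa$.

\begin{theorem}[Reshetnyak majorization; {\cite{Res}, \cite[Ch.~9]{AKP}}]\label{thm:resh}
Let $\gamma$ be a closed rectifiable curve of length less than $2\pi/\sqrt\kappa$ in a $\CAT(\kappa)$ space $Z$. There are a convex region $D\subseteq M_\kappa$, possibly degenerate, and a $1$-Lipschitz map $D\to Z$ that takes the boundary curve of $D$ to $\gamma$ preserving arc length.
\end{theorem}

\section{Cubical spaces and their homotopy theory}\label{sec:cubical}

A \emph{cubical space} is a functor $Y\colon\square^{\mathrm{op}}\to\mathsf{Top}$. Its \emph{realization} is the simplicial set
\[ \re{Y}=\int^{[1]^k\in\square}\Sing Y_k\times(\Delta^1)^k, \]
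where $\Sing$ is the singular simplicial set and $(\Delta^1)^k$ is the nerve of the poset $[1]^k$. Homotopical terms applied to simplicial sets refer to their geometric realizations. We write $\re{Y}^{(n)}$ for the same coend taken over the objects $[1]^k$ with $k\le n$. It depends only on the restriction of $Y$ to those objects.

If $Y$ is a cubical set, regarded as a discrete cubical space, then $\re{Y}$ is a triangulation of $|Y|$. If $Y$ is constant with value $X$, then $\re{Y}^{(n)}=\re{Y}=\Sing X$ for all $n$.

\begin{lemma}\label{lem:real}
Let $\varphi\colon Y\to Y'$ be a map of cubical spaces.
\begin{enumerate}
\item If the map of cubical sets $\Sing_jY\to\Sing_jY'$ is a weak equivalence for each $j$, then so is $\re{\varphi}$.
\item The map $\re{Y}^{(n)}\to\re{Y}$ is $n$-connected.
\item If $\varphi_k$ is a weak equivalence for $k\le n$, then $\re{\varphi}^{(n)}$ is a weak equivalence and $\re{\varphi}$ is $n$-connected.
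\item If each $Y_k$ has finitely generated homology groups, then so does $\re{Y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The simplicial set $\re{Y}$ is the diagonal of the bisimplicial set $j\mapsto\re{\Sing_jY}$. Taking diagonals preserves levelwise weak equivalences, which gives (1).

For the other parts we use the standard skeletal filtration \cite[Ch.~15]{Hir}, \cite{RV}. The category $\square$ is an Eilenberg--Zilber Reedy category \cite[\S1]{DKLS}. Hence the latching object $L_k$ of $\Sing Y$ is the subobject of degenerate cubes in $\Sing Y_k$, and $\Sing Y$ is Reedy cofibrant. It follows that $L_k$ is the homotopy colimit of a diagram on a finite direct category, with values among $\Sing Y_0,\dots,\Sing Y_{k-1}$. Moreover, $\re{Y}^{(k-1)}\to\re{Y}^{(k)}$ is a pushout of the inclusion
\[ L_k\times(\Delta^1)^k\ \cup\ \Sing Y_k\times\partial(\Delta^1)^k\ \subseteq\ \Sing Y_k\times(\Delta^1)^k. \]
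After geometric realization this is a relative CW complex with cells of dimension at least $k$, which proves (2). Part (3) follows by induction on $k$ from the gluing lemma, together with (2). Part (4) follows in the same way from the Mayer--Vietoris sequence.
\end{proof}

\section{Cubical nerve of a topological graph}\label{sec:nerve}

\begin{definition}
A \emph{topological graph} is a graph $G$ with a topology on its vertex set in which each vertex has a neighborhood that is a clique. No separation axiom is assumed.

For $m\ge0$, the cubical space $\bN_mG$ has as its $k$-cubes the graph maps $I_m^{\otimes k}\to G$, topologized as a subspace of a finite power of $G$.
\end{definition}

Some compatibility between the two structures is necessary: with the indiscrete topology, every nonempty graph would have contractible $\re{\bN_1G}$. The notations $\N_mG$ and $A_n(G,v)$ continue to refer to the underlying graph. The identity on cubes is a map of cubical spaces $\N_mG\to\bN_mG$.

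Since $I_0^{\otimes k}$ is a point, $\bN_0G$ is constant on the space of vertices. The map $\bN_0G\to\bN_1G$ is the inclusion of the constant cubes, and we denote its realization by
\[ \iota\colon\Sing G\longrightarrow\re{\bN_1G}. \]

\begin{example}
For a metric space $X$, the graph $X_\eps$ with the metric topology is a topological graph, as balls of radius $\eps/2$ are cliques. For a function $f\colon\{0,1\}^k\to X$, let $x^i$ denote $x$ with its $i$-th coordinate flipped, and put
\[ L_i(f)=\max_x d\bigl(f(x),f(x^i)\bigr),\qquad L(f)=\max_iL_i(f), \]
with $L(f)=0$ if $k=0$. Then $(\bN_1X_\eps)_k$ is the sublevel set $\{L\le\eps\}$ in $X^{2^k}$.
\end{example}

\begin{example}\label{ex:cliques}
For any graph $G$, let $G^\sharp$ be the set of its finite nonempty cliques, with $\sigma\sim\sigma'$ when $\sigma\cup\sigma'$ is a clique. Declare a family of cliques open if it is closed under passing to nonempty subsets. The nonempty subsets of $\sigma$ form a neighborhood of $\sigma$ and are pairwise adjacent, so $G^\sharp$ is a topological graph.
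\end{example}

Let $G^{\Delta^j}$ be the graph of continuous maps from the topological $j$-simplex to $G$, with $\varphi\sim\psi$ when $\varphi(t)\sim\psi(t)$ for all $t$. Directly from the definitions,
\begin{equation}\label{eq:sing}
\Sing_j\bN_mG=\N_m\bigl(G^{\Delta^j}\bigr).
\end{equation}

\begin{proposition}\label{prop:simplex}
For a topological graph $G$, the inclusion of the constant maps $G\to G^{\Delta^j}$ induces a weak equivalence on $\N_m$ for all $m\ge1$.
\end{proposition}

\begin{proof}
Fix $t_0\in\Delta^j$. Evaluation at $t_0$ is a retraction $G^{\Delta^j}\to G$. Put $h_s(t)=(1-s)t+st_0$. For each $s\in[0,1]$, the assignment $\varphi\mapsto\varphi h_s$ is a graph map fixing the constant maps.

Let $F\subseteq G^{\Delta^j}$ be a finite subgraph. By the Lebesgue number lemma, there is $M$ such that every $\varphi\in F$ sends each set of diameter at most $\operatorname{diam}(\Delta^j)/M$ into a clique. Then $\varphi h_{i/M}\sim\varphi h_{(i+1)/M}$ for all $\varphi\in F$ and $0\le i<M$. Thus $(\varphi,i)\mapsto\varphi h_{i/M}$ is a homotopy $F\otimes I_M\to G^{\Delta^j}$ of the kind required by Lemma~\ref{lem:retract}.
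\end{proof}

\section{Main result}\label{sec:main}

\subsection*{Statement}

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item For every topological graph $G$ and $m\ge1$, the maps
\[ \re{\N_mG}\longrightarrow\re{\bN_mG}\longrightarrow\re{\bN_{m+1}G} \]
are weak equivalences. Hence $A_k(G,v)\cong\pi_k(\re{\bN_1G},v)$, naturally in $(G,v)$.
\item Let $X$ be a metric space, $\eps>0$, and $n\ge1$. The map $\iota\colon\Sing X\to\re{\bN_1X_\eps}$ is $n$-connected in each of the following cases:
\begin{enumerate}
\item $X\subseteq\R^N$ has reach at least $\tau$ and carries the Euclidean metric, and
\[ n\eps^2<4\tau^2; \]
\item $X$ is $\CAT(\kappa)$ at a scale $r>2\eps$, where $\sqrt\kappa\,\eps<\pi/2$, and
\[ n\sin^2(\sqrt\kappa\,\eps/2)<1. \]
\end{enumerate}
\item If the displayed inequality in (a), respectively (b), fails, then $\iota$ is not $n$-connected for the round $(n-1)$-sphere of radius $\tau$, respectively of curvature $\kappa$.
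\end{enumerate}
\end{theorem}

The proof realizes $\bN_1G$ in two orders. Fixing the simplicial degree gives part (1). Fixing the cubical degree reduces part (2) to shrinking the spaces of $k$-cubes for $k\le n$. Part (3) uses the same shrinking to identify the boundary of the inscribed cube.

\subsection*{Proof of part (1)}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
By \eqref{eq:sing} and Proposition~\ref{prop:simplex}, the map $\N_mG\to\bN_mG$ satisfies the hypothesis of Lemma~\ref{lem:real}(1). So the first map is a weak equivalence, for every $m\ge1$. The remaining assertions follow from Theorem~\ref{thm:CK} and the two-out-of-three property.
\end{proof}

\subsection*{Proof of part (2)}

We isolate the structure common to the two cases.

\begin{definition}\label{def:interp}
Let $\kappa\ge0$ and $\ell>0$ satisfy $\kappa\ell^2<4$, and put
\[ \lambda(s)=\bigl(1-\kappa\ell^2s(1-s)\bigr)^{-1/2}\qquad(0\le s\le1). \]
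A \emph{$(\kappa,\ell)$-interpolation} on a metric space $X$ assigns a point $[a,a']_s\in X$ to each $s\in[0,1]$ and each pair with $d(a,a')\le\ell$, so that:
\begin{itemize}
\item[(I1)] $[a,a']_0=a$ and $[a,a']_s=[a',a]_{1-s}$;
\item[(I2)] $d([a,a']_s,[a,a']_t)\le\max(\lambda(s),\lambda(t))\,|s-t|\,d(a,a')$;
\item[(I3)] $d([a,a']_s,[b,b']_s)\le\lambda(s)\max(d(a,b),d(a',b'))$ whenever $d(a,a')$, $d(b,b')$, $d(a,b)$, and $d(a',b')$ are all at most $\ell$.
\end{itemize}
\end{definition}

The axioms imply that $[a,a]_s=a$ and that $[a,a']_s$ is jointly continuous in $(a,a',s)$. The function $\lambda$ is nondecreasing on $[0,\frac12]$, and $\lambda(0)=1$.

\begin{lemma}\label{lem:reach}
If $X\subseteq\R^N$ has reach at least $\tau$ and $\ell<2\tau$, then
\[ [a,a']_s=\xi\bigl((1-s)a+sa'\bigr) \]
is a $(\tau^{-2},\ell)$-interpolation.
\end{lemma}

\begin{proof}
Let $z=(1-s)a+sa'$, and let $h$ be its distance from $X$. Then $h\le\ell/2<\tau$, so $p=\xi(z)$ is defined. We have
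\[ (1-s)|a-p|^2+s|a'-p|^2=h^2+s(1-s)|a-a'|^2. \]
Averaging the first inequality of Theorem~\ref{thm:federer} over $b=a,a'$ with weights $1-s,s$ therefore gives
\[ h^2\le\frac{h}{2\tau}\bigl(h^2+s(1-s)\ell^2\bigr). \]
Whether or not $h=0$, this implies $(\tau-h)^2\ge\tau^2-s(1-s)\ell^2$, that is, $\tau/(\tau-h)\le\lambda(s)$. Linear interpolation in $\R^N$ satisfies (I2) and (I3) with $\lambda$ replaced by $1$. So both axioms follow from the second inequality of Theorem~\ref{thm:federer}. Axiom (I1) is clear.
\end{proof}

For $\kappa>0$ and $t\ge0$, put
\[ \hat t=\frac{2}{\sqrt\kappa}\,\sin\Bigl(\frac12\min(\sqrt\kappa\,t,\pi)\Bigr), \]
and put $\hat t=t$ if $\kappa=0$. This function is concave and nondecreasing, and it is strictly increasing up to $\pi/\sqrt\kappa$. So for any metric $d$, the \emph{chordal metric} $\hat d$ is a metric with the same topology. On $M_\kappa\subseteq\R^3$ it is the Euclidean metric.

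\begin{lemma}\label{lem:cat}
If $(X,d)$ is $\CAT(\kappa)$ at scale $2\ell$ and $\sqrt\kappa\,\ell<\pi/2$, then $(X,\hat d)$ has a $(\kappa,\hat\ell)$-interpolation.
\end{lemma}

\begin{proof}
The model surface has such an interpolation, by Lemma~\ref{lem:reach} if $\kappa>0$ and by linear interpolation if $\kappa=0$. In it, $[\bar a,\bar a']_s$ lies on the geodesic from $\bar a$ to $\bar a'$, at a distance from $\bar a$ that depends only on $s$ and on the length of the geodesic.

Points $a,a'\in X$ with $d(a,a')\le\ell$ are joined by a unique geodesic. Indeed, every such geodesic lies in the ball of radius $2\ell$ about $a$, and hence in a fixed $\CAT(\kappa)$ subspace $Z$ containing this ball. Define $[a,a']_s$ by identifying the geodesic with one of equal length in $M_\kappa$. Axioms (I1) and (I2) concern a single geodesic, so they are inherited from $M_\kappa$.

For (I3), the geodesic quadrilateral $a,a',b',b$ lies in $Z$ and has length at most $4\ell<2\pi/\sqrt\kappa$. Let $F\colon D\to Z$ be given by Theorem~\ref{thm:resh}, and let $\bar a,\bar a',\bar b',\bar b$ be the boundary points corresponding to the four corners. The boundary arc from $\bar a$ to $\bar a'$ has length $d(a,a')\le d(\bar a,\bar a')$, so it is a geodesic. The same holds for the other three sides. Thus $F$ sends $[\bar a,\bar a']_s$ to $[a,a']_s$ and $[\bar b,\bar b']_s$ to $[b,b']_s$. Since $F$ does not increase chordal distances and preserves the four side lengths, (I3) follows from its validity in $M_\kappa$.
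\end{proof}

\begin{construction}
Let $X$ carry a $(\kappa,\ell)$-interpolation, and let $s\in[0,\frac12]$. For $f\colon\{0,1\}^k\to X$ with $L(f)\le\ell$, define
\[ (T_{i,s}f)(x)=[f(x),f(x^i)]_s. \]
Put $T_s=T_{k,s}\circ\cdots\circ T_{1,s}$ wherever this composite is defined. It is continuous in $(f,s)$ and fixes constant functions, and $T_0=\id$.
\end{construction}

\begin{lemma}\label{lem:contract}
Let $k\ge1$, and suppose that $q:=k\kappa\ell^2/4<1$. If $\lambda(s)^kL(f)\le\ell$, then $T_sf$ is defined, and
\[ L(T_sf)\le(1-2s)^{1-q}L(f),\qquad d\bigl(T_sf(x),f(x)\bigr)\le ks\ell\quad\text{for all }x. \]
\end{lemma}

\begin{proof}
Let $L(g)\le\ell$. For $j\ne i$, axiom (I3) applied to $g(x),g(x^i),g(x^j),g((x^j)^i)$ gives
\[ L_j(T_{i,s}g)\le\lambda(s)L_j(g). \]
By (I1), the values of $T_{i,s}g$ at $x$ and $x^i$ are $[g(x),g(x^i)]_s$ and $[g(x),g(x^i)]_{1-s}$. Since $\lambda(1-s)=\lambda(s)$, axiom (I2) gives
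\[ L_i(T_{i,s}g)\le(1-2s)\lambda(s)L_i(g),\qquad d\bigl(T_{i,s}g(x),g(x)\bigr)\le s\lambda(s)L(g). \]

Starting from $f$, after $i$ steps the value of $L$ is at most $\lambda(s)^iL(f)\le\ell$. So every step is defined and moves each value by at most $s\ell$. Each direction receives the factor $1-2s$ exactly once, and hence
\[ L(T_sf)\le(1-2s)\lambda(s)^kL(f). \]
This proves the claim for $s=\frac12$. For $s<\frac12$, put $u=\kappa\ell^2/4\in[0,1)$. The weighted inequality of arithmetic and geometric means gives
\[ \lambda(s)^{-2}=(1-u)+u(1-2s)^2\ge(1-2s)^{2u}. \]
Therefore $\lambda(s)^k\le(1-2s)^{-q}$, as required.
\end{proof}

\begin{proposition}\label{prop:deform}
Let $X$ carry a $(\kappa,\ell)$-interpolation, let $\eps<\ell$, and let $k\kappa\ell^2<4$. Then the constant cubes form a strong deformation retract of $(\bN_1X_\eps)_k$.
\end{proposition}

\begin{proof}
We may assume $k\ge1$. Write $C=\{L\le\eps\}$, and choose $s_0\in(0,\frac12]$ with $\lambda(s_0)^k\eps\le\ell$. By Lemma~\ref{lem:contract}, the maps $T_s$ for $0\le s\le s_0$ form a homotopy of self-maps of $C$ from the identity to $T=T_{s_0}$. So the identity is homotopic to every power $T^M$.

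The same lemma shows that $L(T^Mf)\le(1-2s_0)^{(1-q)M}\eps$. Choose $M$ so large that $\lambda(\frac12)^kL(T^Mf)\le\ell$ for all $f\in C$. Then $T_sT^M$ is a self-map of $C$ for every $s\in[0,\frac12]$, and $L(T_{1/2}T^Mf)=0$. This continues the homotopy to a map into the constant cubes. All stages fix the constant cubes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
In case (a), put $\kappa=\tau^{-2}$ and choose $\ell>\eps$ with $n\kappa\ell^2<4$. Lemma~\ref{lem:reach} provides a $(\kappa,\ell)$-interpolation.

In case (b), replace $(d,\eps)$ by $(\hat d,\hat\eps)$. This does not change the topological graph $X_\eps$, and the displayed inequality becomes $n\kappa\hat\eps^2<4$. All the inequalities in (b) are strict, so they persist when $\eps$ is slightly increased. Lemma~\ref{lem:cat} then provides a $(\kappa,\ell)$-interpolation with $\ell>\hat\eps$ and $n\kappa\ell^2<4$.

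In both cases, Proposition~\ref{prop:deform} shows that $\bN_0X_\eps\to\bN_1X_\eps$ is a homotopy equivalence in each degree $k\le n$. We conclude by Lemma~\ref{lem:real}(3).
\end{proof}

\subsection*{Proof of part (3)}

\begin{proposition}\label{prop:sphere}
Let $n\ge2$, and let $X=S^{n-1}\subseteq\R^n$ be the unit sphere with the Euclidean metric. If $\eps\ge2/\sqrt n$, then $\iota\colon\Sing X\to\re{\bN_1X_\eps}$ is nullhomotopic.
\end{proposition}

\begin{proof}
By naturality in $\eps$, we may assume $\eps=2/\sqrt n$. Let $Y\subseteq\bN_1X_\eps$ be the cubical subspace of cubes whose image lies in some open hemisphere. The interpolation of Lemma~\ref{lem:reach} preserves every open hemisphere. Since $(n-1)\eps^2<4$, the deformation of Proposition~\ref{prop:deform} is available for $k\le n-1$, and it restricts to $Y_k$. By Lemma~\ref{lem:real}(3), the inclusion of the constant cubes
\[ \iota'\colon\Sing X\longrightarrow\re{Y}^{(n-1)} \]
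is a weak equivalence.

We define a map $\rho\colon\re{Y}^{(n-1)}\to\Sing X$. A $j$-simplex of $\Sing Y_k\times(\Delta^1)^k$ consists of a continuous map $g\colon\Delta^j\to Y_k$ and a chain $x_0\le\dots\le x_j$ in $[1]^k$. For $t=(t_0,\dots,t_j)\in\Delta^j$, the vector
\begin{equation}\label{eq:rho}
\sum_{i=0}^jt_i\,g(t)(x_i)
\end{equation}
is nonzero, because the image of $g(t)$ lies in an open hemisphere. Normalizing it gives a singular $j$-simplex of $X$. This assignment commutes with simplicial operators and respects the identifications in the coend, so it defines $\rho$. As $\rho\iota'=\id$, the map $\rho$ is a weak equivalence.

Now consider the inscribed cube
\[ f(x)=\tfrac1{\sqrt n}(2x_1-1,\dots,2x_n-1). \]
Its edges have length $\eps$, so it is an $n$-cube of $\bN_1X_\eps$. Each of its facets lies in an open hemisphere. Hence its boundary defines a map $\partial f\colon\partial(\Delta^1)^n\to\re{Y}^{(n-1)}$. Since $f$ is affine, $\rho\circ\partial f$ is adjoint to the radial projection of the boundary of the solid cube onto $S^{n-1}$, which is a homeomorphism. Thus $\partial f$ is a weak equivalence.

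The composite of $\partial f$ with $\re{Y}^{(n-1)}\to\re{\bN_1X_\eps}$ extends over $(\Delta^1)^n$ by means of $f$. It follows that $\re{Y}^{(n-1)}\to\re{\bN_1X_\eps}$ is nullhomotopic, and $\iota$ factors through this map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
In case (a) with $n=1$, the two points of the sphere are adjacent, so $\iota$ is not injective on $\pi_0$. For $n\ge2$, Proposition~\ref{prop:sphere} shows after rescaling that $\iota$ is not injective on $\pi_{n-1}$.

In case (b), failure of the inequality forces $\kappa>0$ and $n\ge3$, and it means that $n\kappa\hat\eps^2\ge4$. The sphere of curvature $\kappa$ is $\CAT(\kappa)$, and its graph at intrinsic scale $\eps$ is its graph at Euclidean scale $\hat\eps$. So the same proposition applies.
\end{proof}

\section{Consequences}\label{sec:cons}

\subsection*{Discrete homotopy and homology at a fixed scale}

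\begin{corollary}\label{cor:groups}
Under the hypotheses of Theorem~\ref{thm:main}(2), the map $\iota$ induces maps
\[ \pi_k(X,v)\longrightarrow A_k(X_\eps,v),\qquad H_k(X)\longrightarrow DH_k(X_\eps) \]
that are bijective for $k<n$ and surjective for $k=n$. If $X$ is $\CAT(0)$ at a scale $r>2\eps$, they are bijective for all $k$.
\end{corollary}

\begin{proof}
Combine parts (1) and (2) of Theorem~\ref{thm:main}, using the relative Hurewicz theorem for homology. When $\kappa=0$, case (b) holds for every $n$.
\end{proof}

In particular, the discrete invariants of a closed nonpositively curved manifold at one small scale agree with the classical ones in all degrees at once.

\begin{example}
Let $d\ge1$, and give the unit sphere $S^d$ the Euclidean metric. Then $A_k(S^d_\eps)\cong\pi_k(S^d)$ for $\eps<2/\sqrt{k+1}$. For instance, $A_3(S^2_\eps)\cong\Z$ for all $\eps<1$. Combining the surjectivity in Corollary~\ref{cor:groups} with Proposition~\ref{prop:sphere}, we obtain
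\[ A_d(S^d_\eps)\cong
\begin{cases}
\Z&\text{if }0<\eps<2/\sqrt{d+1},\\
0&\text{if }2/\sqrt{d+1}\le\eps<2/\sqrt d.
\end{cases} \]
\end{example}

\subsection*{Finite samples}

A subset $S\subseteq X$ is \emph{$\delta$-dense} if every point of $X$ is at distance at most $\delta$ from a point of $S$. When $X$ is compact, such a subset can be chosen finite.

\begin{theorem}\label{thm:sample}
Under the hypotheses of Theorem~\ref{thm:main}(2), there is $\delta>0$, depending only on the numerical parameters, with the following property. For each $\delta$-dense $S\subseteq X$ and each $v\in S$, there are maps
\[ \pi_k(X,v)\longrightarrow A_k(S_\eps,v),\qquad H_k(X)\longrightarrow DH_k(S_\eps) \]
that are isomorphisms for $k<n$ and epimorphisms for $k=n$. In case (a) with $n\eps^2\le\tau^2$, one may take $\delta=\eps/(15n)$.
\end{theorem}

For any $S\subseteq X$, let $U_S$ be the cubical space whose $k$-cubes are the functions $\{0,1\}^k\to X$ lying pointwise within $\eps/3$ of some graph map $Q^k\to S_\eps$. We give it the topology inherited from $X^{2^k}$.

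\begin{lemma}\label{lem:thick}
The inclusion $\N_1S_\eps\to U_S$ induces a weak equivalence on realizations.
\end{lemma}

\begin{proof}
Let $E$ be the graph of pairs $(x,y)\in X\times S$ with $d(x,y)\le\eps/3$, in which $(x,y)\sim(x',y')$ when $d(y,y')\le\eps$. Give $E$ the coarsest topology making the projection to $X$ continuous. The preimage of a ball of radius $\eps/6$ is a clique, so $E$ is a topological graph. The inclusion factors as
\[ \N_1S_\eps\longrightarrow\N_1E\longrightarrow\bN_1E\longrightarrow U_S. \]
The first map is induced by $y\mapsto(y,y)$, and it is a weak equivalence by Lemma~\ref{lem:retract}. The second realizes to a weak equivalence by Theorem~\ref{thm:main}(1).

The third map is projection to $X$. In each degree it is a surjection whose source has the topology pulled back from its target. Any section is then continuous. The homotopy that jumps from the identity to the composite of the projection and the section is continuous too, since its projection is constant in time. So the third map is a homotopy equivalence in each degree, and Lemma~\ref{lem:real}(3) applies.
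\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
In case (b), pass to the chordal metric; this preserves $\delta$-density because $\hat d\le d$. As in the proof of Theorem~\ref{thm:main}(2), we then have a $(\kappa,\ell)$-interpolation with $\ell>\eps$ and $q:=n\kappa\ell^2/4<1$. Choose $s>0$ with
\[ ns\ell\le\eps/6,\qquad\lambda(s)^n\eps\le\ell, \]
and put $\delta=(1-q)s\eps\le\eps/6$.

Let $f\in(\bN_1X_\eps)_k$ with $1\le k\le n$. By Lemma~\ref{lem:contract} and Bernoulli's inequality, $T_sf$ lies pointwise within $\eps/6$ of $f$, and
\[ L(T_sf)\le(1-2s)^{1-q}\eps\le\eps-2\delta. \]
Replace each value of $T_sf$ by a point of $S$ within $\delta$ of it. The result is a graph map $Q^k\to S_\eps$ within $\eps/3$ of $f$. Hence $(\bN_1X_\eps)_k\subseteq(U_S)_k$ for $k\le n$, the case $k=0$ being immediate. We obtain maps
\[ \re{\N_1S_\eps}^{(n)}\xrightarrow{\ \alpha\ }\re{\bN_1X_\eps}^{(n)}\xrightarrow{\ \beta\ }\re{U_S}\xrightarrow{\ \gamma\ }\re{U_X}. \]

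The composite $\beta\alpha$ is $n$-connected by Lemmas~\ref{lem:real}(2) and~\ref{lem:thick}. The map $\re{\bN_1X_\eps}\to\re{U_X}$ is a weak equivalence, by Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:thick} applied with $S=X$. So $\gamma\beta$ is $n$-connected as well. Thus $\beta$ is bijective on components, surjective on $\pi_k$ for $k\le n$, and injective on $\pi_k$ for $k<n$. The source of $\beta$ is weakly equivalent to $X$, by Proposition~\ref{prop:deform} and Lemma~\ref{lem:real}(3). Its target is weakly equivalent to $|\N_1S_\eps|$. This proves the first assertion.

If $n\eps^2\le\tau^2$ in case (a), take $\ell=4\eps/3$ and $s=1/(8n)$. Then $q\le4/9$, $ns\ell=\eps/6$, and $\lambda(s)^n\le(1-2s)^{-q}\le4/3$. The resulting $\delta$ is at least $5\eps/(72n)\ge\eps/(15n)$.
\end{proof}

\subsection*{Finiteness at all scales}

\begin{theorem}\label{thm:tame}
Let $X\subseteq\R^N$ be semialgebraic, with the Euclidean metric.
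\begin{enumerate}
\item The group $DH_k(X_\eps)$ is finitely generated for all $k$ and all $\eps>0$.
\item For each $n$, there is a finite set $\Sigma\subseteq\R$ such that $X_\eps\to X_{\eps'}$ induces isomorphisms on $A_k$ and $DH_k$ for $k\le n$ whenever $0<\eps\le\eps'$ and $[\eps,\eps']\cap\Sigma=\varnothing$.
\end{enumerate}
\end{theorem}

\begin{proof}
The function $L\colon X^{2^k}\to\R$ is continuous and semialgebraic. Its sublevel sets are semialgebraic, so they have the homotopy types of finite complexes \cite[Ch.~9]{BCR}. Now (1) follows from Lemma~\ref{lem:real}(4) and Theorem~\ref{thm:main}(1).

By Hardt's triviality theorem \cite[Thm.~9.3.2]{BCR}, there is a finite set $\Sigma$ such that, for every $k\le n+1$, the map $L$ is topologically a product projection over each component of $\R\setminus\Sigma$. If $[\eps,\eps']$ misses $\Sigma$, then $\{L\le\eps'\}$ deformation retracts onto $\{L\le\eps\}$ for these $k$. By Lemma~\ref{lem:real}(3), the map $\re{\bN_1X_\eps}\to\re{\bN_1X_{\eps'}}$ is $(n+1)$-connected. Together with Theorem~\ref{thm:main}(1), this proves (2).
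\end{proof}

\subsection*{Hom complexes}

Let $G$ be any graph. The $k$-cubes of the topological graph $G^\sharp$ of Example~\ref{ex:cliques} form a poset under pointwise inclusion. Its order complex is the Hom complex $\operatorname{Hom}(Q^k,G)$ of the two reflexive graphs \cite{Doc}. For $k=0$, it is the barycentric subdivision of the clique complex $\operatorname{Cl}(G)$.

\begin{corollary}\label{cor:hom}
For every pointed graph, $A_j(G,v)$ is the $j$-th homotopy group of the realization of the cubical space $[1]^k\mapsto\operatorname{Hom}(Q^k,G)$. If the inclusion of the constant cubes $\operatorname{Cl}(G)\to\operatorname{Hom}(Q^k,G)$ is a homotopy equivalence for all $k\le n$, then $A_j(G,v)\cong\pi_j(\operatorname{Cl}(G),v)$ for $j<n$.
\end{corollary}

\begin{proof}
Choosing a vertex in each clique gives a retraction of the graph map $G\to G^\sharp$, $v\mapsto\{v\}$. By Lemma~\ref{lem:retract}, the two graphs have the same A-groups. The space $(\bN_1G^\sharp)_k$ is the above poset with its Alexandrov topology. By McCord's theorem \cite{McC}, it receives a natural weak equivalence from its order complex. Both claims now follow from Theorem~\ref{thm:main}(1) and Lemma~\ref{lem:real}(3).
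\end{proof}

\begin{remark}
The spheres showing that Theorem~\ref{thm:main}(2) is optimal have dimensions that grow as $\eps\to0$. We do not determine the asymptotic connectivity of $\iota$ for one fixed compact space. For the $\CAT(1)$ space $S^2\vee S^2$, it is at least $4\eps^{-2}-1$ for $\eps<\pi/2$ by our theorem, and it is finite for every $\eps$ by \cite[Cor.~6.4]{IX}.
\end{remark}

\end{document}
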